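\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\er}{\mathbb R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\con}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theo}{Theorem}[section]
\newtheorem{thm}[theo]{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title{On convex copies of Eberlein compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact convex set can be homeomorphic to a weakly compact subset of a Hilbert space without being homeomorphic to a weakly compact \emph{convex} subset of any Banach space. This answers a question of Avil\'es and Kalenda. The least weight of such a set is $\bb$.
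\end{abstract}

\maketitle

\section{Introduction}

Eberlein compacta are the topological copies of weakly compact subsets of Banach spaces. When such a compactum is convex, one would like to find a weakly compact copy that is convex too. By a \emph{convex copy} of a compact space $K$ we mean a compact convex subset $C$ of a Hausdorff locally convex space that is homeomorphic to $K$. The homeomorphism is not assumed to be affine, so segments of $K$ need not go to segments of $C$. The following question is Problem 12 in \cite{AKproblems}.

\begin{prob}[Avil\'es and Kalenda]\label{problem}
Does every convex Eberlein compactum have a convex copy that is a weakly compact subset of a Banach space?
\end{prob}

For metrizable sets the answer is positive, and the homeomorphism can be taken affine \cite{Keller}. In general one cannot expect an affine map. Indeed, a dual ball $(B_{X^*},w^*)$ is Eberlein if and only if $X$ embeds into a weakly compactly generated (WCG) space \cite{AL,BRW}, while it is affinely homeomorphic to a weakly compact set if and only if $X$ itself is WCG, see \cite[Section 3]{AKproblems}. These conditions differ, by examples of Rosenthal \cite{Rheredity} and Argyros \cite[Theorem 1.6.3]{Fabian}. However, those examples do not settle Problem \ref{problem}, since a nonaffine map may change the linear structure a great deal. For instance, the Mazur maps identify the weak balls of all the spaces $\ell_p(\Gamma)$, $1<p<\infty$. Invariants that tell particular convex compacta from one another were found in \cite{Aball,AKfiber}; here we have to exclude all weakly compact convex sets at once.

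Our approach comes from the paper \cite{AP} on Boolean images. Recall that a \emph{pseudoclopen} in $K$ is a pair $a=(a^-,a^+)$ consisting of a closed set $a^-$ and an open set $a^+\supset a^-$. We refer to $a^+\sm a^-$ as the \emph{gap} of $a$. Convexity restricts the Boolean relations that pseudoclopens can satisfy, as shown in \cite[Theorem 5.1]{AP}.

\begin{thm}[Avil\'es and Plebanek]\label{APthm}
Suppose that a family $\cG$ of clopen subsets of a compact space $L$ is isomorphic to a family of pseudoclopens of a convex compactum. Then $\cG$ is covered by countably many families $\cG_n$ such that, given $x,y\in L$ and $n$, the members of $\cG_n$ separating $x$ from $y$ form a union of finitely many independent families.
\end{thm}

We shall use the idea of its proof. One sorts the pseudoclopens into countably many classes according to the width of their gaps, cuts a segment into small steps, and finds a single point lying in many gaps. The theorem itself cannot decide Problem \ref{problem}. A convex Eberlein compactum $K$ is a continuous image of the space of probability measures on $K$, which does have a weakly compact convex copy, and Boolean images pass to continuous preimages \cite[Proposition 2.1]{AP}. The additional step made here is to modify $K$ so that certain polytopes remain convex in \emph{every} convex copy. We then run the argument inside these polytopes.

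Our main result answers Problem \ref{problem} in the negative, in ZFC. Recall that $\bb$ is the least size of a subset of $\omega^\omega$ that is contained in no $\sigma$-compact set; thus $\omega_1\le\bb\le\con$.

\begin{thm}\label{main}
There is a Banach space of density $\bb$ whose dual ball $K$, with the weak$^*$ topology, has the following properties.
\begin{enumerate}[(i)]
\item $K$ is homeomorphic to a weakly compact subset of a Hilbert space.
\item $K$ is not homeomorphic to a weakly compact convex subset of a Banach space, nor even to a weak$^*$ compact convex subset of $Y^*$, where $Y$ is a Banach space not containing $\ell_1$.
\end{enumerate}
\end{thm}

No counterexample has smaller weight, see Corollary \ref{weight}. The example is an instance of the following general fact.

\begin{thm}\label{characterization}
Let $X$ be a Banach space with an unconditional basis of cardinality $\kappa$, where $\kappa\le\con$ or $\kappa^{\omega_1}=\kappa$. The following are equivalent.
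\begin{enumerate}[(i)]
\item $X$ is weakly compactly generated.
\item For every equivalent norm on $X$, the dual ball is homeomorphic to a weakly compact convex subset of a Banach space.
\item For every equivalent norm on $X$, the dual ball is homeomorphic to a weak$^*$ compact convex subset of the dual of a Banach space not containing $\ell_1$.
\end{enumerate}
\end{thm}

Section \ref{secbasic} collects the auxiliary facts. In Section \ref{secballs} we define the renorming and show that, in any convex copy of the new dual ball, most coordinate segments remain segments and their initial parts cannot be compressed. Theorems \ref{main} and \ref{characterization} are proved in Section \ref{secweak}. In Section \ref{sechilbert} we apply the same renorming to $\ell_p(\omega_1)$, $p>2$, and obtain a weakly compact convex set that has copies in Hilbert spaces but no convex ones.

\section{Some basic facts}\label{secbasic}

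All vector spaces are real, and dual balls carry the weak$^*$ topology. We begin with two known observations, cf.\ \cite[Section 3]{AKproblems}.

\begin{prop}\label{known}
Let $K$ be a compact convex set.
\begin{enumerate}[(i)]
\item If the points of $K$ are separated by a weakly compact set $W\sub C(K)$ of affine functions, then $K$ is affinely homeomorphic to a weakly compact subset of a Banach space. This applies to the dual ball of any WCG space.
\item If $K$ is a weakly compact subset of a Banach space, then $K$ is affinely homeomorphic to a weakly compact subset of a reflexive space.
\end{enumerate}
\end{prop}

\begin{proof}
Evaluation maps $K$ affinely and homeomorphically onto a bounded pointwise compact subset of $C(W)$. By Grothendieck's theorem, the weak and the pointwise topology agree on such a set. This gives (i).

By \cite{DFJP}, every weakly compact set is contained in the image of the ball of a reflexive space under an injective bounded operator. This gives (ii).
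\end{proof}

Given a homeomorphism $\theta:K\to C$ onto a convex copy, we say that $A\sub K$ is \emph{$\theta$-convex} if $\theta[A]$ is convex. The next lemma is the usual closing-off argument behind Shchepin's spectral theorem.

\begin{lem}\label{closing}
Let $K\sub\er^I$ be compact and let $\theta:K\to C$ be a homeomorphism onto a convex copy. Every countable subset of $I$ is contained in a countable set $M\sub I$ such that $\{y\in K: y|M=z|M\}$ is $\theta$-convex for each $z\in K$.
\end{lem}

\begin{proof}
By the Stone--Weierstrass theorem, each continuous function on $K$ is determined by countably many coordinates. Likewise, each continuous function on $C$ is determined by countably many continuous linear functionals. Starting from the given set, we can therefore choose increasing sequences of countable sets $M_n\sub I$ and countable sets $\Xi_n$ of functionals such that the values $\xi(\theta(y))$, $\xi\in\Xi_n$, determine $y|M_n$, and $y|M_{n+1}$ determines those values.

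Put $M=\bigcup_n M_n$. Then $y|M=z|M$ if and only if $\xi(\theta(y))=\xi(\theta(z))$ for all $\xi\in\bigcup_n\Xi_n$. The latter condition on $\theta(y)$ defines a convex set.
\end{proof}

The following lemma is our way of finding one point in many gaps. In place of the single segment used for Theorem \ref{APthm}, we have uncountably many segments with a common end, each cut into $m$ equal parts.

\begin{lem}\label{average}
Let $C$ be a compact convex set, $p\in C$ and $m\ge 2$. Let $(p_\gamma)_{\gamma\in\Delta}$ be a family in $C$, with $\Delta$ uncountable, such that every neighbourhood of $p$ contains $p_\gamma$ for all but finitely many $\gamma$. Suppose that $U_\gamma\sub C$ are open and
$$\Big(1-\frac1m\Big)p+\frac1m\, p_\gamma\in U_\gamma\quad\mbox{for every }\gamma\in\Delta.$$
Then there is $S\sub\Delta$ of size $m$ such that
$\frac1m\sum_{\delta\in S}p_\delta\in\bigcap_{\gamma\in S}U_\gamma$.
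\end{lem}

\begin{proof}
For every $\gamma$ choose a neighbourhood $O_\gamma$ of $p$ such that
$$\frac1m(p_\gamma+q_1+\dots+q_{m-1})\in U_\gamma\quad\mbox{whenever } q_1,\dots,q_{m-1}\in O_\gamma.$$
The set $R(\gamma)=\{\delta: p_\delta\notin O_\gamma\}$ is finite, so we may assume that $|R(\gamma)|\le k$ for a fixed $k$ and all $\gamma$.

Join distinct $\gamma,\delta$ by an edge if $\gamma\in R(\delta)$ or $\delta\in R(\gamma)$. Every nonempty finite subgraph has a vertex of degree at most $2k$, so every finite subgraph can be coloured with $2k+1$ colours. Hence some set $S$ of size $m$ spans no edge, and this $S$ is as required.
\end{proof}

We also need two combinatorial lemmas. The first one is the only place where the restriction on $\kappa$ plays a role.

\begin{lem}\label{family}
Let $|I|=\kappa$ be uncountable, with $\kappa\le\con$ or $\kappa^{\omega_1}=\kappa$. There is a family $\cV$ of at most $\kappa$ subsets of $I$ such that $I\in\cV$ and the following holds. For every uncountable $\Delta\sub I$ there are an uncountable $\Delta'\sub\Delta$ and a countable $\cV_0\sub\cV$ such that every finite subset of $\Delta'$ is the intersection of a decreasing sequence from $\cV_0$.
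\end{lem}

\begin{proof}
Given $H\sub I$ with $|H|\le\con$, identify $H$ with a subset of $2^\omega$ and let $\cV(H)$ be the countable family of traces of clopen sets on $H$. Every finite subset of $H$ is the intersection of a decreasing sequence from $\cV(H)$.

If $\kappa\le\con$, take $\cV=\cV(I)$. Otherwise let $\cV$ consist of $I$ and the members of all $\cV(H)$ with $|H|=\omega_1$.
\end{proof}

Suppose that a countable set $E(F)\sub I$ is assigned to every finite $F\sub I$. We call an injective sequence $(\gamma_k)_{k<\omega}$ in $I$ \emph{$E$-free} if $\gamma_k\notin E(F)$ whenever $F\sub\{\gamma_l:l<k\}$. Subsequences of $E$-free sequences are $E$-free.

\begin{lem}\label{free}
There is a decomposition $I=\bigcup_{n<\omega}I_n$ such that every infinite subset of every $I_n$ contains an $E$-free sequence.
\end{lem}

\begin{proof}
We show by induction on $|J|$ that every $J\sub I$ has such a decomposition. A countable set is decomposed into singletons.

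Let $J$ be uncountable. Write it as the union of a continuous increasing chain $(J_\alpha)_{\alpha<|J|}$ of sets of smaller cardinality, such that $E(F)\cap J\sub J_\alpha$ for every finite $F\sub J_\alpha$. Call $J_0$ and the sets $J_{\alpha+1}\sm J_\alpha$ blocks. Decompose each block by the inductive assumption, and let the $n$-th piece of $J$ be the union of the $n$-th pieces of the blocks.

Consider an infinite subset $A$ of one piece. If $A$ has infinite intersection with some block, then it contains an $E$-free sequence by the inductive assumption. Otherwise we can find $\alpha_0<\alpha_1<\cdots$ and $\gamma_k\in A\cap (J_{\alpha_k+1}\sm J_{\alpha_k})$. For $F\sub\{\gamma_l:l<k\}$ we have $F\sub J_{\alpha_k}$, and so $\gamma_k\notin E(F)$.
\end{proof}

\section{Convex copies of dual balls}\label{secballs}

Let $X$ be a Banach space with an unconditional basis $(u_i)_{i\in I}$, where $|I|=\kappa$ is as in Lemma \ref{family}. After a preliminary renorming, we assume that the basis is normalized and $1$-unconditional, and we write $B$ for the dual ball.

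We view $X^*$ as a subspace of $\er^I$, putting $z(i)=z(u_i)$. On bounded sets the weak$^*$ topology is then the topology of pointwise convergence. The set $B$ is contained in $[-1,1]^I$ and is \emph{solid}: if $z\in B$ and $|y(i)|\le|z(i)|$ for all $i$, then $y\in B$. Write $e_i=1_{\{i\}}$, and for $V\sub I$ put
$$P(V)=\Big\{v\in\er^I:\supp v\sub V,\ \sum_{i\in I}|v(i)|\le1\Big\}.$$
This is a compact convex subset of $B$.

Let $\cX$ be the set of those elements of $B$ that have the form $\frac1m 1_F$, with $m\ge1$ and $F\sub I$ finite, possibly empty. Take $\cV$ from Lemma \ref{family} and fix an injection
$$\tau:\cX\times\cV\times\omega\to I.$$
For a triple $(x,V,n)$, with $i=\tau(x,V,n)$, we set
$$D(x,V,n)=3e_i+x+P(V\sm\{i\}).$$
Finally, let $K$ be the weak$^*$ closed convex hull of the union of $B$ and all the sets $\pm D(x,V,n)$. Then $K$ is symmetric and $B\sub K\sub 5B$, so $K$ is the dual ball of an equivalent norm on $X$. We shall call $K$ the \emph{modified ball} of $X$.

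\begin{lem}\label{face}
Let $x\in\cX$.
\begin{enumerate}[(i)]
\item We have $x+P(S)\sub K$ for every finite $S\sub I$.
\item If $i=\tau(x,V,n)$, $z\in K$ and $z(i)=3+x(i)$, then $z\in D(x,V,n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v\in P(S)$ and $i_n=\tau(x,I,n)$. For all but finitely many $n$, the point $3e_{i_n}+x+v$ lies in $D(x,I,n)$. These points converge to $x+v$, which proves (i).

For (ii), write $D=D(x,V,n)$ and let $R$ be the closed convex hull of all the other sets used to define $K$. The $i$-th coordinate is at most $2$ on each of those sets, hence on $R$, and it equals $3+x(i)\ge3$ on $D$. Since $D$ and $R$ are compact and convex, $K=\conv(D\cup R)$, and the assertion follows.
\end{proof}

In the rest of this section $\theta:K\to C$ is a homeomorphism onto an arbitrary convex copy of $K$. The next proof exhibits the polytopes $x+P(S)$ as limits of fibres of a projection onto countably many coordinates. The use of such fibres and their limits as topological invariants is due to Avil\'es and Kalenda \cite{AKfiber}.

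\begin{prop}\label{polytopes}
For every $x\in\cX$ and every uncountable $\Delta\sub I$ there is an uncountable $\Delta'\sub\Delta$ such that $x+P(S)$ is $\theta$-convex for every finite $S\sub\Delta'$.
\end{prop}

\begin{proof}
Take $\Delta'$ and $\cV_0$ as in Lemma \ref{family}. Let $M$ be a countable set given by Lemma \ref{closing} that contains $\tau(x,V,n)$ for all $V\in\cV_0$ and $n<\omega$. Removing countably many points from $\Delta'$, we assume that $\Delta'\cap M=\emptyset$.

Fix a finite $S\sub\Delta'$, points $z,z'\in x+P(S)$ and $r\in[0,1]$. Define $y\in K$ by
$$\theta(y)=(1-r)\theta(z)+r\theta(z').$$
We have to check that $y\in x+P(S)$.

Write $S=\bigcap_n V_n$ for a decreasing sequence of sets $V_n\in\cV_0$, and put $i_n=\tau(x,V_n,n)$. The indices $i_n$ are distinct and belong to $M$, so they are outside $S$. Consequently, $z+3e_{i_n}$ and $z'+3e_{i_n}$ lie in $D(x,V_n,n)$, and both agree with $x+3e_{i_n}$ on $M$. Define $y_n\in K$ by
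$$\theta(y_n)=(1-r)\theta(z+3e_{i_n})+r\theta(z'+3e_{i_n}).$$
By the choice of $M$, the point $y_n$ also agrees with $x+3e_{i_n}$ on $M$. In particular $y_n(i_n)=3+x(i_n)$, and Lemma \ref{face} gives
$$y_n=3e_{i_n}+x+v_n,\quad\mbox{where } v_n\in P(V_n).$$
As $e_{i_n}\to0$, the continuity of $\theta$ and $\theta^{-1}$ yields $y_n\to y$. Hence $v_n\to y-x$, and so $y-x\in\bigcap_nP(V_n)=P(S)$.
\end{proof}

We can now prove the result on which all the applications rest.

\begin{thm}\label{segments}
For every $x\in\cX$ and $m\ge1$ there is a countable set $N(x,m)\sub I$, containing $\supp x$, such that for each $\gamma\in I\sm N(x,m)$ we have
\begin{equation}\label{eqseg}
\theta\Big(x+\frac1m e_\gamma\Big)=(1-r)\,\theta(x)+r\,\theta(x+e_\gamma)\quad\mbox{for some } r\in\Big[\frac1m,1\Big].
\end{equation}
\end{thm}

\begin{proof}
The case $m=1$ is trivial, so let $m\ge2$. Suppose that \eqref{eqseg} fails for all $\gamma$ in an uncountable set $\Delta\sub I\sm\supp x$. By Proposition \ref{polytopes}, we may assume that $x+P(S)$ is $\theta$-convex for every finite $S\sub\Delta$. Put $p=\theta(x)$ and $p_\gamma=\theta(x+e_\gamma)$. For $\gamma\in\Delta$, consider the pseudoclopen $b_\gamma$ of $K$ given by
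$$b_\gamma^-=\{z\in K:z(\gamma)\ge1\},\qquad b_\gamma^+=\{z\in K:z(\gamma)>1/m\}.$$

\noindent{\sc Claim.} For every $\gamma\in\Delta$, the point $(1-\frac1m)p+\frac1mp_\gamma$ belongs to $\theta[b_\gamma^+]$.
\medskip

The image of $x+P(\{\gamma\})$ under $\theta$ is a convex set homeomorphic to an interval. It contains no triangle, so it is a segment. A homeomorphism between segments is monotone. Therefore there is an increasing homeomorphism $\varphi$ of $[0,1]$ such that
$$\theta(x+te_\gamma)=(1-\varphi(t))p+\varphi(t)p_\gamma\quad\mbox{for } t\in[0,1].$$
The failure of \eqref{eqseg} means that $\varphi(1/m)<1/m$. The point in question is thus $\theta(x+te_\gamma)$ for $t=\varphi^{-1}(1/m)>1/m$, which proves the claim.
\medskip

Every neighbourhood of $x$ contains all but finitely many of the points $x+e_\gamma$, so Lemma \ref{average} applies with $U_\gamma=\theta[b_\gamma^+]$. We obtain a set $S\sub\Delta$ of size $m$ and a point $z\in\bigcap_{\gamma\in S}b_\gamma^+$ such that
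$$\theta(z)=\frac1m\sum_{\gamma\in S}p_\gamma.$$
Since $x+P(S)$ is $\theta$-convex, it contains $z$. As $x$ vanishes on $S$, we get $\sum_{\gamma\in S}|z(\gamma)|\le1$. This is impossible, because each of the $m$ terms exceeds $1/m$.
\end{proof}

\section{Weakly compact convex copies}\label{secweak}

We keep the notation of Section \ref{secballs}. For $\gamma\in I$, let $a_\gamma$ be the pseudoclopen of $K$ given by
$$a_\gamma^-=\{z\in K:z(\gamma)\ge1\},\qquad a_\gamma^+=\{z\in K:z(\gamma)>0\}.$$
If $x\in\cX$ and $\gamma\notin\supp x$, then $x\notin a_\gamma^+$ and $x+e_\gamma\in a_\gamma^-$. Theorem \ref{segments} says that, for most $\gamma$, the step from $x$ to $x+\frac1me_\gamma$ covers at least $1/m$ of a segment of $C$ that crosses the gap of $a_\gamma$. Hence one classification of the gaps by their width controls steps of all sizes.

\begin{thm}\label{decomposition}
Suppose that the modified ball $K$ of $X$ is homeomorphic to a weak$^*$ compact convex set $C\sub Y^*$, where $Y$ does not contain $\ell_1$. Then $I$ is a countable union of sets $J$ such that $z|J\in c_0(J)$ for every $z\in X^*$.
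\end{thm}

\begin{proof}
Let $\theta:K\to C$ be a homeomorphism. We regard the elements of $B_Y$ as continuous affine functions on $C$. They separate the points of $C$, and the set $a_\gamma^-\times(K\sm a_\gamma^+)$ is compact and misses the diagonal. So for every $\gamma\in I$ there are $j=j(\gamma)\ge1$ and $w_{\gamma,1},\dots,w_{\gamma,j}\in B_Y$ such that
$$\max_{i\le j}\big|w_{\gamma,i}(\theta(z))-w_{\gamma,i}(\theta(z'))\big|>\frac1j\quad\mbox{whenever } z\in a_\gamma^-,\ z'\in K\sm a_\gamma^+.$$
Write $g_{\gamma,i}=w_{\gamma,i}\circ\theta$. Since the functions $w_{\gamma,i}$ are affine, Theorem \ref{segments} gives
\begin{equation}\label{eqjump}
\max_{i\le j(\gamma)}\Big|g_{\gamma,i}\Big(x+\frac1me_\gamma\Big)-g_{\gamma,i}(x)\Big|>\frac1{j(\gamma)m}
\end{equation}
for all $x\in\cX$, $m\ge1$ and $\gamma\notin N(x,m)$.

For a finite $F\sub I$, let $E(F)$ be the union of the sets $N(\frac1m1_F,m)$ over those $m$ for which $\frac1m1_F\in B$. Take the decomposition $I=\bigcup_nI_n$ from Lemma \ref{free}. We shall check that each of the sets
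$$J=\{\gamma\in I_n:j(\gamma)=j\},\qquad n<\omega,\ j\ge1,$$
has the required property.

Suppose otherwise. Then there are $z\in B$ and $m\ge1$ such that $|z(\gamma)|\ge1/m$ for infinitely many $\gamma\in J$. Among these indices we find an $E$-free sequence $(\gamma_k)_k$. By Rosenthal's theorem \cite{Rl1}, every bounded sequence in $Y$ has a weakly Cauchy subsequence. We may therefore assume that, for each $i\le j$, the functions $g_{\gamma_k,i}$ converge pointwise on $K$ as $k\to\infty$.

Since $B$ is solid, it contains the Cantor set
$$Z=\Big\{\frac1m1_A: A\sub\{\gamma_k:k<\omega\}\Big\}.$$
Let $\eps=1/(3jm)$. The closed sets
$$Z_l=\big\{y\in Z:|g_{\gamma_k,i}(y)-g_{\gamma_l,i}(y)|\le\eps\mbox{ for all } k\ge l,\ i\le j\big\}$$
cover $Z$. By the Baire theorem, some $Z_l$ has nonempty interior in $Z$, and this interior contains a point $x=\frac1m1_F$ with $F$ finite.

The points $x_k=x+\frac1me_{\gamma_k}$ belong to $Z$ for large $k$ and converge to $x$, so they eventually lie in $Z_l$. Using the continuity of $g_{\gamma_l,i}$, we get, for all large $k$ and all $i\le j$,
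$$|g_{\gamma_k,i}(x_k)-g_{\gamma_k,i}(x)|\le2\eps+|g_{\gamma_l,i}(x_k)-g_{\gamma_l,i}(x)|<\frac1{jm}.$$
On the other hand, the sequence is $E$-free, so $\gamma_k\notin N(x,m)$ for large $k$. This contradicts \eqref{eqjump}.
\end{proof}

For weakly compact $C$ and an affine homeomorphism, the conclusion above is Johnson's observation on unconditional bases in WCG spaces, recorded in \cite{Rheredity}. We first deduce the characterization.

\begin{proof}[Proof of Theorem \ref{characterization}]
The implications (i)$\to$(ii) and (ii)$\to$(iii) follow from Proposition \ref{known}.

Assume (iii). Separable spaces are WCG, so we may suppose that $\kappa$ is uncountable. Theorem \ref{decomposition} gives a partition $I=\bigcup_{n\ge1}J_n$ such that $z|J_n\in c_0(J_n)$ for all $n$ and $z\in X^*$. Consider the set
$$\{0\}\cup\Big\{\frac1nu_i:n\ge1,\ i\in J_n\Big\}.$$
Every weak neighbourhood of $0$ contains all but finitely many of its elements, so it is weakly compact. It is also linearly dense in $X$.
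\end{proof}

To get a counterexample to Problem \ref{problem}, we apply the construction to a space of the kind introduced by Argyros \cite[Theorem 1.6.3]{Fabian}. That density $\bb$ is enough for such examples was shown in \cite{Alow}. We verify the properties that we need.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a set $I\sub\omega^\omega$ of size $\bb$ that is contained in no $\sigma$-compact set. Call $A\sub I$ \emph{$n$-admissible} if $\gamma|n=\delta|n$ and $\gamma(n)\ne\delta(n)$ for all distinct $\gamma,\delta\in A$. Let $X$ be the completion of the space of finitely supported functions on $I$ under the norm
$$\|f\|=\sup\Big\{\frac1{n+1}\sum_{\gamma\in A}|f(\gamma)|: n<\omega,\ A\mbox{ is $n$-admissible}\Big\}.$$
The unit vectors $u_\gamma$ form a normalized $1$-unconditional basis, and $X$ has density $\bb\le\con$. Let $K$ be the modified ball of $X$.

Suppose that $I$ is written as a countable union. One of the pieces, say $J$, is not relatively compact in $\omega^\omega$. The tree of initial segments of elements of $J$ then has a node with infinitely many immediate successors. If that node has length $n$, then $J$ contains an infinite $n$-admissible set $A$. The function $\frac1{n+1}1_A$ belongs to $X^*$, and its restriction to $J$ is not in $c_0(J)$. Thus (ii) follows from Theorem \ref{decomposition} and Proposition \ref{known}(ii).

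It remains to prove (i).
\medskip

\noindent{\sc Claim.} Let $z\in K$, $m\ge1$ and $s\in\omega^{5m}$. Then fewer than $5m$ indices $\gamma\in I$ extend $s$ and satisfy $|z(\gamma)|>1/m$.
\medskip

Let $F$ be a nonempty finite set of such indices. For $n<5m$, an $n$-admissible set contains at most one element of $F$. Since $K\sub5B$, it follows that
$$\frac{|F|}m<\sum_{\gamma\in F}|z(\gamma)|\le5\max\Big(1,\frac{|F|}{5m+1}\Big).$$
As $5|F|/(5m+1)<|F|/m$, we must have $|F|/m<5$, and the claim is proved.
\medskip

Choose numbers $c(m,s)>0$, for $m\ge1$ and $s\in\omega^{5m}$, such that $\sum_{m,s}m\,c(m,s)^2\le1$. Put $\psi_m(t)=\operatorname{sign}(t)\max(|t|-1/m,0)$, and define
$$\Psi(z)(m,\gamma)=c(m,\gamma|5m)\,\psi_m(z(\gamma))\quad\mbox{for } z\in K,\ m\ge1,\ \gamma\in I.$$
The map $\Psi$ is injective and coordinatewise continuous. By the claim and the bound $|z(\gamma)|\le5$, the squares of the coordinates of $\Psi(z)$ sum to at most $125$. Hence $\Psi$ is a homeomorphism of $K$ onto a weakly compact subset of a Hilbert space.
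\end{proof}

\begin{cor}\label{weight}
The least weight of a convex Eberlein compactum that has no weakly compact convex copy in a Banach space is $\bb$. In particular, the existence of such a set of weight $\omega_1$ is independent of ZFC.
\end{cor}

\begin{proof}
The ball from Theorem \ref{main} has weight $\bb$. If $L$ is an Eberlein compactum of weight less than $\bb$, then every closed subspace of $C(L)$ is WCG by \cite[Corollary 7]{Alow}. When $L$ is convex, this applies to the subspace of affine functions, and we conclude by Proposition \ref{known}(i). Finally, both $\bb=\omega_1$ and $\bb>\omega_1$ are consistent.
\end{proof}

\begin{remark}
The restriction on the density in Theorem \ref{characterization} can be avoided by adding a summand. Let $X$ have an unconditional basis of any cardinality $\lambda$, and put $\kappa=2^{\max(\lambda,\omega_1)}$. Then $\kappa^{\omega_1}=\kappa$, and $X$ is WCG if and only if $X\oplus c_0(\kappa)$ is. So $X$ is WCG exactly when all equivalent dual balls of $X\oplus c_0(\kappa)$ have weakly compact convex copies.
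\end{remark}

Unconditionality was used to place the Cantor set $Z$ inside $B$, and we do not know whether it can be dropped.

\begin{prob}
Are the conditions of Theorem \ref{characterization} equivalent for every Banach space $X$?
\end{prob}

\section{Convex copies in Hilbert spaces}\label{sechilbert}

Let $1<p<\infty$. The Mazur map, which applies $t\mapsto\operatorname{sign}(t)|t|^{p/2}$ to every coordinate, sends each weakly compact subset of $\ell_p(\omega_1)$ homeomorphically into $\ell_2(\omega_1)$. It takes the usual ball to a convex set. For other norms a convex copy in a Hilbert space may fail to exist, and here weight $\omega_1$ suffices in ZFC.

\begin{thm}\label{hilbert}
The following are equivalent.
\begin{enumerate}[(i)]
\item For every equivalent norm on $\ell_p(\omega_1)$, the unit ball with the weak topology is homeomorphic to a weakly compact convex subset of a Hilbert space.
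\item $p\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
For $p\le2$, use the inclusion of $\ell_p(\omega_1)$ into $\ell_2(\omega_1)$.

Let $p>2$ and let $K\sub\ell_p(\omega_1)$ be the modified ball of $X=\ell_q(\omega_1)$, where $1/p+1/q=1$. Suppose that $\theta:K\to C$ is a homeomorphism onto a weakly compact convex subset of a Hilbert space. The sets $\theta[a_\gamma^-]$ and $\theta[K\sm a_\gamma^+]$ are disjoint and weakly compact, so the norm distance between them is positive. Fix $j\ge1$ and an uncountable set $\Delta\sub\omega_1$ such that this distance exceeds $1/j$ for all $\gamma\in\Delta$.

Given $m\ge1$, let $n$ be the integer part of $m^p$. We choose distinct $\gamma_1,\dots,\gamma_n\in\Delta$ so that the points $x_k=\frac1m1_{\{\gamma_1,\dots,\gamma_k\}}$ satisfy
\begin{equation}\label{eqgrowth}
\|\theta(x_k)\|^2\ge\frac k{2j^2m^2}\quad\mbox{for } 0\le k\le n.
\end{equation}
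Note that all these points lie in $\cX$, since $k\le m^p$.

Suppose that $x_k$ is defined and $k<n$. For $\gamma\in\Delta\sm N(x_k,m)$ put
$$h_\gamma=\theta\Big(x_k+\frac1me_\gamma\Big)-\theta(x_k).$$
By Theorem \ref{segments}, $\|h_\gamma\|\ge1/(jm)$. The vectors $h_\gamma$ tend weakly to $0$ along any injective sequence of indices, so for one of them we have $|\langle\theta(x_k),h_\gamma\rangle|\le1/(4j^2m^2)$. Taking this $\gamma$ as $\gamma_{k+1}$, we obtain
$$\|\theta(x_{k+1})\|^2=\|\theta(x_k)\|^2+2\langle\theta(x_k),h_\gamma\rangle+\|h_\gamma\|^2\ge\|\theta(x_k)\|^2+\frac1{2j^2m^2}.$$
This proves \eqref{eqgrowth}.

Thus, for every $m$, the set $C$ has a point whose squared norm is at least $(m^p-1)/(2j^2m^2)$. Since $p>2$, it follows that $C$ is unbounded, a contradiction.
\end{proof}

\end{document}
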